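\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Qb}{\breve{\bbQ}_p}
\newcommand{\zetax}{\zeta_{2(p-1)}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
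\allowdisplaybreaks

\title[The complete expansion of $\zeta_{p^n}$]{The complete expansion of $\zeta_{p^n}$ and norm-compatible uniformizers of the false Tate curve extension of $\bbQ_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be a prime number. We give a closed formula for the entire expansion of every $p$-power root of unity in the $p$-adic Mal'cev--Neumann field $\bbL_p$. Its main part is a product of Artin--Hasse exponentials indexed by all partitions. Wang and Yuan had determined the first $\omega^2$ terms, for odd $p$. As an application, for odd $p$ we write down a norm-compatible system of uniformizers of the fields $K_{n,m}=\bbQ_p(\zeta_{p^n},p^{1/p^m})$, for all $n\geq1$ and $m\geq0$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $p$ be a prime number. For $p\geq3$, the fields $K_{n,m}=\bbQ_p(\zeta_{p^n},p^{1/p^m})$ form the false Tate curve tower over $\bbQ_p$. A uniformizer of the field of norms of this tower is a norm-compatible system of uniformizers of its layers. Such systems exist for abstract reasons (cf.\ \cite{Win,KdS}), and Wang and Yuan \cite{WY1}, motivated by non-commutative Iwasawa theory, raised the problem of writing one down. Uniformizers of individual layers were found by Viviani \cite{Viv} for $K_{1,m}$, by Bellemare and Lei \cite{BL} for $K_{2,1}$, and by Wang and Yuan \cite{WY1,WY3} for $K_{2,m}$ and $K_{n,1}$. For the other layers, \cite{WY3} proves that a recursion exists.

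The constructions of Wang and Yuan take place in the $p$-adic Mal'cev--Neumann field $\bbL_p$. This field is algebraically closed, and each of its elements has a unique \emph{canonical expansion} $\sum_{x\in\bbQ}[C_x]p^x$, with Teichm\"uller coefficients and well-ordered support. Building on computations of Lampert \cite{Lam}, they found the first $\omega$ terms of $\zeta_{p^n}$, where $\omega$ is the first infinite ordinal.

\begin{theorem}[{\cite[Theorem 3.3]{WY1}}]\label{thm:WY}
Let $p\geq3$, $n\geq2$ and $\kappa=\frac1{p^{n-2}(p-1)}$. There is a primitive $p^n$-th root of unity of the form
\[
\sum_{k=0}^{p-1}\frac{(-1)^{kn}\zetax^k}{[k!]}\,p^{k\kappa/p}+\sum_{i\geq n}(-1)^n\zetax\, p^{\kappa-p^{-i}}+O(p^\kappa).
\]
\end{theorem}

They later improved the error term to $O(p^{2\kappa})$, which gives the first $\omega^2$ terms (cf.\ \cite{WY2} and \cite[Section 2.1]{WY3}). To our knowledge, this is the longest expansion in the literature. The whole support has order type $\omega^\omega$ by \cite{WY4}. Efimov \cite{Efi}, answering a question of Kontsevich, proved by class field theory that the Frobenius of $\bbL_p$ inverts $\zeta_{p^n}$. He remarks that expanding a general $\zeta_{p^n}$ even up to the exponent $\frac1{p-1}$ ``seems to be simply impossible'' \cite[Section 3]{Efi}.

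In this article, we determine the whole expansion, and we use it to solve the problem of norm-compatible uniformizers.

\subsection{Main results}
\noindent\textbf{Convention.} Let $W=W(\bar\bbF_p)$, with Frobenius $\varphi$, and let $\Qb=W[1/p]$. We fix $\gamma_0=\zetax\in W$, a primitive $2(p-1)$-th root of unity, if $p\geq3$, and $\gamma_0=\sqrt{-3}\in W$ if $p=2$. In both cases $\gamma_0$ is a unit and $\varphi(\gamma_0)=-\gamma_0$. We put $\gamma_n=(-1)^n\gamma_0$. The letter $\gamma$ always denotes an element of $\bbZ_p\gamma_0$, and
\[
E_\gamma(X)=\exp\Bigl(\gamma\sum_{k\geq0}\frac{X^{p^k}}{(-p)^k}\Bigr).
\]
For $p\geq3$ one has $E_{\gamma_n}(X)=E(\gamma_nX)$, where $E$ is the Artin--Hasse exponential.

\medskip
A partition is a non-increasing sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of integers which is eventually $0$; the empty partition is included. We attach to it the rational number
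\[
\ang\lambda=\sum_{i\geq1}p^{\lambda_i-i}\qquad\text{(a sum of real numbers)}.
\]
For $k\geq0$ and $x\in\bbQ$, let $D_k(x)$ be the set of ways to write the real number $x$ as $\sum_{j\in\bbZ}d_jp^j$ with digits $d_j\in\{0,\dots,k\}$, where $d_j=k$ for $j\ll0$ and $d_j=0$ for $j\gg0$. We put $c(d)=\sum_{j\geq0}d_j-\sum_{j<0}(k-d_j)$ and
\begin{equation}\label{eq:B}
B_x(\gamma)=\sum_{k\geq0}\frac{\gamma^k}{k!}\sum_{d\in D_k(x)}(-p)^{-c(d)}\prod_{j\in\bbZ}\binom k{d_j}.
\end{equation}
We will see that this sum converges $p$-adically to an element of $W$. Our main result is the following (cf.\ Theorem \ref{thm:main}). The infinite product in it is to be multiplied out formally before any carrying is done.

\begin{theorem*}
For every prime $p$ and every $n\geq1$, the element
\[
\zeta_{p^n}=\prod_\lambda E_{\gamma_n}\bigl(p^{\ang\lambda/p^{n-1}}\bigr)\cdot\exp\Bigl(\gamma_n\sum_{k\geq1}(-p)^k\sum_\lambda p^{\ang\lambda/p^{n-1+k}}\Bigr)
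\]
is a primitive $p^n$-th root of unity, and $\zeta_{p^{n+1}}^p=\zeta_{p^n}$. For every $a\in\bbZ$,
\[
\zeta_{p^n}^a=\sum_{x\geq0}B_x(a\gamma_n)\,p^{x/p^{n-1}}.
\]
For $0\leq r<1$, the coefficients $C_r,C_{r+1},C_{r+2},\dots$ of the canonical expansion of $\zeta_{p^n}^a$ are the Teichm\"uller digits of $\sum_{j\geq0}B_{p^{n-1}(r+j)}(a\gamma_n)p^j\in W$.
\end{theorem*}

Up to an error of valuation greater than $1$, the formula reads
\begin{equation}\label{eq:modp}
\zeta_{p^n}=\prod_{1\leq i_1<\dots<i_{n-1}}E_{\gamma_n}\Bigl(p^{\frac1{p-1}-\frac1{p^{i_1}}-\dots-\frac1{p^{i_{n-1}}}}\Bigr)+o(p).
\end{equation}
We also locate the first $\omega^k$ terms for every $k$, and decide which conjugates share them (cf.\ Theorem \ref{thm:order}). The case $k=1$ is in \cite[Theorem 3.3]{WY1}.

\begin{theorem*}
Let $p\geq3$, $n\geq2$, $k\geq1$, and let $a,a'$ be prime to $p$.
\begin{enumerate}
\item The first $\omega^k$ terms of $\zeta_{p^n}^a$ are exactly those with exponent less than $\frac k{p^{n-2}(p-1)}$.
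\item They agree with those of $\zeta_{p^n}^{a'}$ if and only if $v_p(a-a')\geq\min(n,1+\log_pk)$.
\end{enumerate}
\end{theorem*}

Finally, we turn to the false Tate curve tower (cf.\ Theorem \ref{thm:unif}). A \emph{primitive necklace} is a non-empty finite word, taken up to cyclic rotation, which is not a repetition of a shorter word.

\begin{theorem*}
Let $p\geq3$. For $n\geq1$, $m\geq0$ and $r\in\bbQ\cap[0,1)$, put $\nu=1-\frac1{p^{n-1}(p-1)}$ and
\begin{gather}
G_r=\sum_{a=0}^{p^n-1}\zeta_{p^n}^{-a}\sum_{l\geq0}B_{p^{n-1-m}(r+l)}(a\gamma_n)\,p^{l/p^m},\label{eq:G}\\
\pi_{n,m}=\gamma_{n+m}\,p^{1/p^m}\,\frac{G_\nu}{G_0}\prod_{(r_1,\dots,r_l)}\Bigl(1-\frac{G_{r_1}\cdots G_{r_l}}{(-G_\nu)^l}\Bigr),\label{eq:pi}
\end{gather}
where the product runs over the primitive necklaces with letters in $(\bbQ\cap[0,1))\setminus\{\nu\}$ and $r_1+\dots+r_l=l\nu$. Then $\pi_{n,m}$ is a uniformizer of $K_{n,m}$, and
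\[
N_{K_{n',m'}/K_{n,m}}(\pi_{n',m'})=\pi_{n,m}\qquad\text{for all }n'\geq n,\ m'\geq m.
\]
\end{theorem*}

\begin{remark}
We do not use the transfinite Newton algorithm of \cite{WY1}. The following ideas are borrowed.
\begin{enumerate}
\item Producing a root of unity by first expanding an exponential, and then evaluating it at a zero of its argument, is Dwork's device \cite{Dwo}.
\item Our argument of the exponential is the expansion of the product
\[
u^{\frac1{p-1}}\prod_{k\geq1}\bigl(1-pu^{-1/p^k}\bigr)\prod_{k\geq0}\bigl(1-u^{p^k}/p\bigr).
\]
This is modelled on the two-sided product for Fontaine's period $t$ in \cite{FF}, and on the function of Anderson and Thakur \cite{AT} in equal characteristic. Partitions enter as in the combinatorial proof of Jacobi's triple product identity.
\item Lemma \ref{lem:factor} is a Hahn series version of the factorization behind the Contou-Carr\`ere symbol \cite{CC}. That a lift of Frobenius singles out norm-compatible uniformizers is known from class field theory \cite{KdS}; see also \cite[Section 4]{Efi}. Proposition \ref{prop:canonical} was guided by this fact, but does not use it.
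\end{enumerate}
\end{remark}

\section{Hahn series and their Mahler measure}
In Section \ref{sec:field} we present the valuation ring of $\bbL_p$ as a quotient of a ring of Hahn series. In Section \ref{sec:mahler} we use this presentation to construct a canonical uniformizer of every finite extension of $\Qb$. The latter is needed only in Section \ref{sec:unif}.

\subsection{The $p$-adic Mal'cev--Neumann field $\bbL_p$}\label{sec:field}
For a ring $R$, let $R((u^\bbQ))$ be the ring of series $f=\sum_{x\in\bbQ}f_xu^x$ with well-ordered support. We will often use \emph{Neumann's lemma} \cite{Neu}: if $X,Y\subset\bbQ$ are well-ordered, then $X+Y$ is well-ordered and each of its elements is a sum $x+y$ in only finitely many ways; the same holds for the set of all finite sums of elements of a well-ordered subset of $\bbQ_{>0}$.

By \cite[Section 4]{Poo}, $\bbL_p$ is the quotient of $W((u^\bbQ))$ by the ideal of series with $\sum_{j\in\bbZ}f_{r+j}p^j=0$ for all $r\in\bbQ$. We denote the quotient map by $\theta$, and put $p^x=\theta(u^x)$. The field $\bbL_p$ is complete and algebraically closed. Each $\alpha\in\bbL_p$ is uniquely of the form $\sum_x[C_x(\alpha)]p^x$ with $C_x(\alpha)\in\bar\bbF_p$, and $v_p(\alpha-\beta)$ is the first exponent at which the expansions of $\alpha$ and $\beta$ differ. We set
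\[
A_r(\alpha)=\sum_{j\in\bbZ}[C_{r+j}(\alpha)]p^j\in\Qb.
\]
By the definition of $\bbL_p$,
\begin{equation}\label{eq:A}
A_r(\theta(f))=\sum_{j\in\bbZ}f_{r+j}p^j.
\end{equation}
Hence $A_r$ is $\Qb$-linear and continuous, and $A_r(p^x\alpha)=A_{r-x}(\alpha)$.

For a finite extension $K\subset\bbL_p$ of $\Qb$, let $H_K=\varprojlim_N(\calO_K/p^N)((u^\bbQ))$. Its elements are the series $\sum f_xu^x$ over $\calO_K$ whose support modulo each $p^N$ is well-ordered. Let $H_K^+$ be the subring of series supported in $\bbQ_{\geq0}$, and let $H^+=H^+_{\Qb}$, so that $H_K^+=\calO_K\otimes_WH^+$. By the geometric series, $f\in H_K^+$ is a unit if and only if $f_0\in\calO_K^\times$.

\begin{lemma}\label{lem:theta}
The map $\theta$ extends by $p$-adic continuity to a $W$-algebra homomorphism $H^+\to\calO_{\bbL_p}$ satisfying \eqref{eq:A}. Its kernel is $(u-p)H^+$, and $\rho(\alpha)=\sum_{0\leq r<1}A_r(\alpha)u^r$ is a $W$-linear section.
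\end{lemma}
\begin{proof}
The series with well-ordered support are dense in $H^+$, and $\theta$ maps those divisible by $p^N$ into $p^N\calO_{\bbL_p}$. This gives the extension. If $\theta(f)=0$, then \eqref{eq:A} shows that $f=(u-p)g$, where $g_x=\sum_{j\geq0}f_{x+1+j}p^j$ for $x\geq0$. Modulo $p^N$, the supports of $g$ and of $\rho(\alpha)$ lie in finitely many translates of a well-ordered set, so both series are in $H^+$. Finally, $\theta(\rho(\alpha))$ and $\alpha$ have the same $A_r$ for $0\leq r<1$, so they are equal.
\end{proof}

We extend $\theta$ and $\rho$ linearly after inverting $p$.

\subsection{Mahler measure and canonical uniformizers}\label{sec:mahler}
\begin{definition}\label{def:mahler}
For $0\neq f\in H_K[1/p]$, let $\nu=\nu(f)$ be the least $x$ at which $v_p(f_x)$ is minimal, and put $y_x=-f_x/f_\nu$. The \emph{Mahler measure} of $f$ is
\[
\calM(f)=f_\nu\prod_{(x_1,\dots,x_l)}(1-y_{x_1}\cdots y_{x_l}),
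\]
where the product runs over the primitive necklaces with letters in $\bbQ\setminus\{\nu\}$ and $x_1+\dots+x_l=l\nu$.
\end{definition}

Let $U_-$ be the set of series $1+g$ with $g\in\frakm_KH_K$ supported in $\bbQ_{<0}$. Let $U_+$ be the set of series $1+g$ with $g\in H_K$ supported in $\bbQ_{>0}$. Both are groups, by the geometric series.

\begin{lemma}\label{lem:factor}
The product in Definition \ref{def:mahler} converges in $1+\frakm_K$. Moreover, $f$ has a unique factorization $f=c\,u^xf_-f_+$ with $c\in K^\times$, $x\in\bbQ$ and $f_\pm\in U_\pm$, and in it $c=\calM(f)$ and $x=\nu(f)$. In particular, $\calM$ is multiplicative and $\nu$ is additive.
\end{lemma}
\begin{proof}
In commuting variables $Y_x$ one has Witt's identity
\begin{equation}\label{eq:witt}
1-\sum_xY_x=\prod_{(x_1,\dots,x_l)}(1-Y_{x_1}\cdots Y_{x_l}),
\end{equation}
the product being over all primitive necklaces. (Its inverse expresses that every word is uniquely a non-increasing product of Lyndon words; cf.\ \cite[Chapter 5]{Lot}.)

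We substitute $Y_x=y_xu^{x-\nu}$ for $x\neq\nu$. All $y_x$ lie in $\calO_K$, and $y_x\in\frakm_K$ for $x<\nu$. So a monomial in the $Y_x$ which is non-zero modulo $p^N$ has its letters in a fixed well-ordered set, and has a bounded number of letters $x<\nu$. By Neumann's lemma, the exponents of $u$ in these monomials form a well-ordered set, and each occurs finitely often. The substitution is therefore a ring homomorphism from the ring of all formal $\bbZ$-linear combinations of monomials to $H_K$.

The left side of \eqref{eq:witt} becomes $f/(f_\nu u^\nu)$. Split the right side according to the sign of $x_1+\dots+x_l-l\nu$. If this number is at most $0$, then some letter is less than $\nu$, so $y_{x_1}\cdots y_{x_l}\in\frakm_K$. The three parts thus lie in $U_-$, $1+\frakm_K$ and $U_+$, and the middle one has only finitely many factors different from $1$ modulo each $p^N$. This proves convergence and existence.

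For uniqueness, suppose that $c\,u^xf_-f_+=1$. Reduction modulo $\frakm_K$ shows that $c$ is a unit and $x=0$. Then $cf_-=f_+^{-1}$ is supported both in $\bbQ_{\leq0}$ and in $\bbQ_{\geq0}$, so $c=f_-=f_+=1$.
\end{proof}

For $f\in H_K^+[1/p]$ with $f_0\neq0$ we put, as in Jensen's formula,
\[
J(f)=f_0/\calM(f)\in K^\times.
\]
The map $J$ is multiplicative and trivial on $K^\times$ and on $(H_K^+)^\times=\calO_K^\times U_+$. Since $u-p=u(1-pu^{-1})$, we have $J(u-p)=-p$. By its definition, $J(f)$ is unchanged if we enlarge $K$ or replace $u$ by a positive power of $u$, and $J$ commutes with $\Qb$-embeddings of $K$ acting on the coefficients.

\begin{proposition}\label{prop:canonical}
Let $K\subset\bbL_p$ be an extension of $\Qb$ of degree $e$. Let $s$ be a uniformizer of $K$, and let $\hat s=\sum_x[C_x(s)]u^x\in H^+$.
\begin{enumerate}
\item The element $\Pi_K=J(\hat s-s)$ is a uniformizer of $K$, independent of $s$.
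\item For every finite extension $K'\subset\bbL_p$ of $K$, one has $N_{K'/K}(\Pi_{K'})=\Pi_K$.
\item Let $b_i,b_i'\in K$ be finitely many elements such that $\sum_ib_i\tau(b_i')$ equals $1$ for the inclusion $\tau\colon K\to\bbL_p$ and $0$ for every other $\Qb$-embedding $\tau$. Put $\eta=\sum_ib_i\rho(b_i')\in H_K^+[1/p]$. Then
\[
\eta_0\neq0,\qquad\nu(\eta)=1-\frac1e,\qquad\Pi_K=-\frac p{J(\eta)}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The extension $K/\Qb$ is totally ramified. Put $\xi=\hat s-s\in H_K^+$. Then $\xi_0=-s$, $\nu(\xi)=1/e$, and $\calM(\xi)$ is a unit. So $\Pi_K$ is a uniformizer.

Let $P\in W[X]$ be the Eisenstein polynomial of $s$. The series $P(\hat s)$ lies in $\ker\theta$ and its constant coefficient $P(0)$ has valuation $1$. By Lemma \ref{lem:theta},
\begin{equation}\label{eq:P}
P(\hat s)\in(u-p)(H^+)^\times.
\end{equation}
Let $\theta_K\colon H_K^+\to\calO_{\bbL_p}$ be the $\calO_K$-linear extension of $\theta$. It kills $\xi$, and
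\[
H_K^+/(\xi)=H^+[X]/(P(X),\hat s-X)=H^+/(u-p)=\calO_{\bbL_p}.
\]
So $\xi$ generates $\ker\theta_K$. If $f\in\ker\theta_K$ and $f_0$ is a uniformizer of $K$, then $f/\xi\in H_K^+$ has a unit as constant coefficient, and hence is a unit. Thus
\begin{equation}\label{eq:any}
J(f)=\Pi_K\quad\text{whenever $f\in\ker\theta_K$ and $f_0$ is a uniformizer of $K$}.
\end{equation}
In particular, $\Pi_K$ does not depend on $s$.

(2) Let $s'$ be a uniformizer of $K'$ and let $Q(X)=\prod_\tau(X-\tau s')$ be its Eisenstein polynomial over $K$. Applying \eqref{eq:any} to $Q(\hat s')$, we get
\[
\Pi_K=\prod_\tau J(\hat s'-\tau s')=\prod_\tau\tau\bigl(J(\hat s'-s')\bigr)=N_{K'/K}(\Pi_{K'}).
\]

(3) Since $K\otimes_{\Qb}K$ embeds into $\prod_\tau\bbL_p$, the hypothesis determines the tensor $\sum b_i\otimes b_i'$, and hence $\eta$. Write $P(X)/(X-s)=\sum_ic_iX^i$ with $c_i\in\calO_K$. Then we may take $b_i=c_i/P'(s)$ and $b_i'=s^i$. By Lemma \ref{lem:theta} and \eqref{eq:P}, we have $\rho(s^i)\equiv\hat s^{\,i}$ modulo $P(\hat s)H^+$. So $P'(s)\eta=\sum_ic_i\hat s^{\,i}+P(\hat s)g$ for some $g\in H_K^+$, and
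\[
P'(s)\,\eta\,\xi=P(\hat s)(1+g\xi).
\]
The constant coefficient of $1+g\xi$ is $1-g_0s$, so the right side is $u-p$ times a unit of $H_K^+$. It follows that $\eta_0\neq0$, that $\nu(\eta)+1/e=1$, and that $J(\eta)\Pi_K=-p$.
\end{proof}

Assertion (3) computes $\Pi_K$ without prior knowledge of any uniformizer of $K$. Its input is the complete expansion of the elements $b_i'$.

\section{The expansion of the $p^n$-th roots of unity}
We prove the expansion theorems in Section \ref{sec:statement}, postponing the combinatorics to Section \ref{sec:maya} and the estimates to Section \ref{sec:est}. The uniformizers are treated in Section \ref{sec:unif}.

\subsection{The closed formula}\label{sec:statement}
By the Dieudonn\'e--Dwork lemma (cf.\ \cite{Dwo}), a series $f\in1+X\Qb[[X]]$ has coefficients in $W$ if and only if $f^\varphi(X^p)/f(X)^p\in1+pXW[[X]]$. For $f=E_\gamma$, this quotient is $\exp(-p\gamma X)$, because $\varphi(\gamma)=-\gamma$. Therefore
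\[
E_\gamma(X)\in1+\gamma X+X^2W[[X]].
\]
By Lemma \ref{lem:order} below, the numbers $\ang\lambda$ are distinct and form a well-ordered set with least element $\frac1{p-1}$. So for $c\in\bbZ$ and $N\geq0$ we can define
\[
S_c=\sum_\lambda u^{p^c\ang\lambda},\qquad\sigma_c=\theta(S_c),\qquad Z_{\gamma,N}=\exp\Bigl(\gamma\sum_{c\geq-N}(-p)^{-c}S_c\Bigr),
\]
the exponential being the formal one in $\Qb((u^\bbQ))$. We have
\begin{equation}\label{eq:Z}
Z_{\gamma,N}=\prod_\lambda E_\gamma\bigl(u^{\ang\lambda}\bigr)\cdot\prod_{k=1}^N\exp\bigl(\gamma(-p)^kS_{-k}\bigr).
\end{equation}
The first product can be multiplied out by Neumann's lemma, and it lies in $H^+$. The $k$-th factor of the second lies in $1+p^kH^+$. Hence $Z_\gamma=\lim_NZ_{\gamma,N}$ exists in $H^+$.

For $n\geq1$, put $\theta_n(f)=\theta(f(u^{1/p^{n-1}}))$, so that $\theta_n(S_c)=\sigma_{c+1-n}$. We define
\begin{equation}\label{eq:zeta}
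z_n(\gamma)=\theta_n(Z_\gamma)=\theta_n(Z_{\gamma,0})\cdot\exp\Bigl(\gamma\sum_{k\geq1}(-p)^k\sigma_{1-n-k}\Bigr),\qquad\zeta_{p^n}=z_n(\gamma_n).
\end{equation}
Here $\exp$ is the $p$-adic exponential, whose argument has valuation greater than $1$. The map $\theta_n$ commutes with the exponentials in \eqref{eq:Z} because the terms of these series lie in $H^+$ and their least exponents tend to infinity. This $\zeta_{p^n}$ is the element displayed in the introduction.

\begin{theorem}\label{thm:main}
Let $p$ be any prime and let $n\geq1$.
\begin{enumerate}
\item The element $\zeta_{p^n}$ is a primitive $p^n$-th root of unity, and $\zeta_{p^{n+1}}^p=\zeta_{p^n}$.
\item For $a\in\bbZ$, one has $\zeta_{p^n}^a=z_n(a\gamma_n)=\theta_n\bigl(\sum_xB_x(a\gamma_n)u^x\bigr)$. Its canonical expansion is given by
\begin{equation}\label{eq:digits}
\sum_{j\in\bbZ}\bigl[C_{r+j}(\zeta_{p^n}^a)\bigr]p^j=\sum_{j\in\bbZ}B_{p^{n-1}(r+j)}(a\gamma_n)\,p^j\qquad(r\in\bbQ).
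\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We first compute the $p$-adic logarithm of $\theta_n(Z_{\gamma,0})$. Write $Z_{\gamma,0}=1+g$, where $g\in H^+$ is supported in $[\frac1{p-1},\infty)$. The series
\[
R_N=\sum_{1\leq j<p^{N+1}}\frac{(-1)^{j-1}g^j}j-\gamma\sum_{c=0}^N(-p)^{-c}S_c
\]
lies in $p^{-N}H^+$. Both sums are truncations of the formal logarithm of $Z_{\gamma,0}$, so $R_N$ is the difference of the two tails, and is supported in $[\frac{p^{N+1}}{p-1},\infty)$. Hence $v_p(\theta_n(R_N))\geq\frac{p^{N+2-n}}{p-1}-N$, which tends to infinity. This shows that
\[
\log\theta_n(Z_{\gamma,0})=\gamma\sum_{c\geq0}(-p)^{-c}\sigma_{c+1-n}.
\]
Together with \eqref{eq:zeta} and Proposition \ref{prop:vanish} below, this gives
\[
\log z_n(\gamma)=\gamma\sum_{c\in\bbZ}(-p)^{-c}\sigma_{c+1-n}=\gamma(-p)^{1-n}\sum_{c\in\bbZ}(-p)^{-c}\sigma_c=0.
\]
A principal unit with logarithm $0$ is a $p$-power root of unity. For $\gamma=\gamma_n$, the lowest term of $g$ is $\gamma_nu^{1/(p-1)}$, and the exponential in \eqref{eq:zeta} differs from $1$ by an element of valuation greater than $1$. So $v_p(\zeta_{p^n}-1)=\frac1{p^{n-1}(p-1)}$, and $\zeta_{p^n}$ has order exactly $p^n$.

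Since $S_c(u)=S_{c-1}(u^p)$, we have $Z_{\gamma,N}(u)^p=Z_{-\gamma,N+1}(u^p)$. Passing to the limit and applying $\theta_{n+1}$ gives $z_{n+1}(\gamma)^p=z_n(-\gamma)$, whence $\zeta_{p^{n+1}}^p=\zeta_{p^n}$.

(2) The first equality follows from $Z_{\gamma+\gamma'}=Z_\gamma Z_{\gamma'}$. The second is Proposition \ref{prop:coeff} below. Formula \eqref{eq:digits} then follows from \eqref{eq:A}.
\end{proof}

The Frobenius $\sum[C_x]p^x\mapsto\sum[C_x^p]p^x$ of $\bbL_p$ is induced by the action of $\varphi$ on coefficients, which takes $Z_\gamma$ to $Z_{-\gamma}=Z_\gamma^{-1}$. So we obtain a direct proof of Efimov's answer to Kontsevich's question.

\begin{corollary}[{\cite[Theorem 1.2]{Efi}}]
The Frobenius of $\bbL_p$ inverts every $p$-power root of unity.
\end{corollary}

\begin{example}
If $\lambda_1\geq n$, then $\ang\lambda/p^{n-1}>1$. As $\lambda$ runs over the other partitions, $\{\lambda_i-i+1-n:i\geq1\}$ runs over the subsets of $\bbZ_{<0}$ which omit exactly $n-1$ elements. This gives \eqref{eq:modp}.

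If $\lambda_1\geq2$, then $\ang\lambda>p$. So for $p\geq3$, $n\geq2$ and $\kappa=\frac1{p^{n-2}(p-1)}$, the partitions with $\lambda_1\leq1$ already give
\[
\zeta_{p^n}=\prod_{i\geq n-1}E\bigl(\gamma_np^{\kappa-p^{-i}}\bigr)+o\bigl(p^{(p-1)\kappa}\bigr).
\]
The terms with exponent less than $\kappa$ are those of Theorem \ref{thm:WY}.
\end{example}

\begin{theorem}\label{thm:order}
Let $p\geq3$, $n\geq2$, $k\geq1$ and $\kappa=\frac1{p^{n-2}(p-1)}$. Let $a,a'$ be prime to $p$.
\begin{enumerate}
\item The set $\Supp(\zeta_{p^n}^a)\cap[0,k\kappa)$ has order type $\omega^k$.
\item The first $\omega^k$ terms of $\zeta_{p^n}^a$ and $\zeta_{p^n}^{a'}$ agree if and only if $v_p(a-a')\geq\min(n,1+\log_pk)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We apply Proposition \ref{prop:support} below with $\gamma=a\gamma_n$. By its first assertion, each proper initial segment of the set has order type less than $\omega^k$, so the set has order type at most $\omega^k$. By its second assertion, for large $b$ the set contains all $k\kappa-p^{-i_1}-\dots-p^{-i_k}$ with $b<i_1<\dots<i_k$. These numbers are ordered lexicographically by $(i_1,\dots,i_k)$, so they have order type $\omega^k$.

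(2) By (1), the condition is $v_p(\zeta_{p^n}^a-\zeta_{p^n}^{a'})\geq k\kappa$. With $j=v_p(a-a')$, this valuation is $p^{j-1}\kappa$ if $j<n$, and is infinite otherwise.
\end{proof}

\subsection{Partitions and Maya diagrams}\label{sec:maya}
\subsubsection*{Generalities}
A \emph{Maya diagram} is a subset $M\subset\bbZ$ which is bounded above and contains all sufficiently negative integers. Its \emph{charge} and its \emph{value} are
\[
c(M)=\#(M\cap\bbZ_{\geq0})-\#(\bbZ_{<0}\setminus M),\qquad\ang M=\sum_{j\in M}p^j\in\frac1{p-1}+\bbZ[1/p].
\]
Adding an element to $M$ raises its charge by $1$. Listing the elements of $M$ in decreasing order shows that $\lambda\mapsto\{\lambda_i-i+c:i\geq1\}$ is a bijection from the partitions to the diagrams of charge $c$. The diagram attached to $\lambda$ has value $p^c\ang\lambda$. Therefore
\begin{equation}\label{eq:S}
S_c=\sum_{c(M)=c}u^{\ang M},\qquad\ang M\geq\frac{p^{c(M)}}{p-1}.
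\end{equation}

\begin{lemma}\label{lem:order}
The map $\lambda\mapsto\ang\lambda$ is injective, and its image is well-ordered with least element $\frac1{p-1}$.
\end{lemma}
\begin{proof}
The lexicographic order on partitions is a well-order, since $\lambda\mapsto\sum_{\lambda_i>0}\omega^{\lambda_i-1}$ identifies it with $\omega^\omega$. Its least element is the empty partition, of value $\frac1{p-1}$. If $\lambda$ and $\mu$ first differ at $i$ and $\lambda_i<\mu_i$, then
\[
\sum_{j\geq i}p^{\lambda_j-j}\leq\frac p{p-1}\,p^{\lambda_i-i}\leq p^{\mu_i-i}<\sum_{j\geq i}p^{\mu_j-j}.
\]
So the map is strictly increasing.
\end{proof}

\subsubsection*{The two main identities}
\begin{proposition}\label{prop:vanish}
In $\bbL_p$ one has $\sum_{c\in\bbZ}(-p)^{-c}\sigma_c=0$.
\end{proposition}
\begin{proof}
Let $\sigma_c'$ be the sum of the $p^{\ang M}$ over the diagrams of charge $c$ with $0\notin M$. Adjoining $0$ to such a diagram raises both its charge and its value by $1$. So $\sigma_c=\sigma_c'+p\sigma_{c-1}'$, that is,
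\[
(-p)^{-c}\sigma_c=(-p)^{-c}\sigma_c'-(-p)^{-(c-1)}\sigma_{c-1}'.
\]
By \eqref{eq:S}, the valuation of $(-p)^{-c}\sigma_c'$ is at least $\frac{p^c}{p-1}-c$, which tends to $+\infty$ as $c\to\pm\infty$. Hence the sum converges and telescopes to $0$.
\end{proof}

\begin{proposition}\label{prop:coeff}
The sum \eqref{eq:B} converges, and $Z_\gamma=\sum_xB_x(\gamma)u^x$. In particular, $B_x(\gamma)\in W$.
\end{proposition}
\begin{proof}
The coefficients with $x\leq0$ are clear, so let $x>0$. By \eqref{eq:S}, the coefficient of $u^x$ in $Z_{\gamma,N}$ is
\begin{equation}\label{eq:tuples}
\sum_{k\geq1}\ \sum_{\ang{M_1}+\dots+\ang{M_k}=x}\frac{\gamma^k}{k!}(-p)^{-c},\qquad c=c(M_1)+\dots+c(M_k),
\end{equation}
where the diagrams are restricted by $c(M_i)\geq-N$.

We claim that even without this restriction, only finitely many terms have valuation below a given bound. By \eqref{eq:S} and the inequality of arithmetic and geometric means, $(p-1)x\geq kp^{c/k}$. So a term has valuation at least
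\[
-c-k\ \geq\ k\log_p\frac k{(p-1)x}-k.
\]
An upper bound on the valuation therefore bounds $k$ from above, and then $c$ from below. As each $c(M_i)\leq\log_p((p-1)x)$, all the $c(M_i)$ lie in a finite set. The claim now follows from Neumann's lemma.

Letting $N\to\infty$, we see that the coefficient of $u^x$ in $Z_\gamma$ is the unrestricted sum \eqref{eq:tuples}. Group its terms according to $d_j=\#\{i:j\in M_i\}$. Then $d\in D_k(x)$ and $c=c(d)$, and each $d\in D_k(x)$ arises from exactly $\prod_j\binom k{d_j}$ tuples. This gives \eqref{eq:B}.
\end{proof}

\begin{remark}
Each coefficient $C_x(\zeta_{p^n}^a)$ is obtained from \eqref{eq:digits} by a finite computation. Indeed, to know $B_x(\gamma)$ modulo $p^N$ one needs only the explicit finite range of $k$ and $c$ found above. For $d\in D_k(x)$ with $c(d)=c$, the number $\sum_{j<0}(k-d_j)p^j$ is a sum of at most $x-c$ powers of $p$, and is congruent to $\frac k{p-1}-x$ modulo $\bbZ$. Each carry lowers the number of summands, so $d_j=k$ for $j<\min(0,v_p(x))-(x-c)$. Also $d_j=0$ for $p^j>x$.
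\end{remark}

\subsection{Estimation of the support}\label{sec:est}
Here $p\geq3$, $n\geq2$, $\kappa=\frac1{p^{n-2}(p-1)}\leq\frac12$, and $\gamma$ is a unit. The series $Z=Z_\gamma(u^{1/p^{n-1}})$ satisfies $\theta(Z)=z_n(\gamma)$ and is supported in $\Delta=\frac1{p-1}\bbZ[1/p]$. Following Kedlaya \cite{Ked}, we measure exponents by digit sums.

Fix an integer $b\geq n$. Put $\delta=p^{-b-1}<\kappa$ and $\Delta_b=\frac1{p^b(p-1)}\bbZ$; this group contains $\bbZ$ and $\kappa$. For $x\in\Delta$, let $h(x)$ be the least $l\geq0$ such that
\[
x+p^{-i_1}+\dots+p^{-i_l}\in\Delta_b\qquad\text{for some }i_1,\dots,i_l>b.
\]
The function $h$ is finite, subadditive and $\Delta_b$-periodic. In a shortest such sum no index occurs $p$ times, so the sum is the base-$p$ expansion of an element of $\bbZ[1/p]\cap[0,p^{-b})$. Distinct elements of this set are incongruent modulo $\Delta_b$. Hence the shortest sum is unique up to order, and any sum with distinct indices is shortest.

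For $f\in H^+$ supported in $\Delta$, put
\[
\wt(f)=\inf_x\bigl(v_p(f_x)+x-(\kappa-\delta)h(x)\bigr).
\]
Then $\wt(fg)\geq\wt(f)+\wt(g)$, and a lower bound on $\wt$ is preserved by sums and by coefficientwise limits.

\begin{lemma}\label{lem:wt}
Let $Z'=\prod_{i>b}E_\gamma(u^{\kappa-p^{-i}})$. Then $\wt(Z)\geq0$ and $\wt(Z-Z')\geq\kappa/p$.
\end{lemma}
\begin{proof}
For a diagram $M$ of charge $c$, put $x_M=\ang M/p^{n-1}$. Let $t$ be the number of $j\notin M$ with $j+1-n<-b$. Adjoining them to $M$ gives a diagram $M'$ of charge $c+t$, attached to some partition $\mu$. We have $x_{M'}\in\Delta_b$, $h(x_M)=t$ and $x_M\geq x_{M'}-t\delta$. Therefore
\[
\wt(u^{x_M})\geq x_{M'}-t\kappa=\kappa(c+\varepsilon),\qquad\varepsilon=p^{c+t-1}(p-1)\ang\mu-(c+t).
\]
The number $(p-1)\ang\mu$ equals $1$ if $\mu$ is empty and exceeds $2$ otherwise. Since $p\geq3$, we have $p^{i-1}-i\geq1/p$ for all integers $i\neq1$. So $\varepsilon\geq1/p$, unless $c+t=1$ and $\mu$ is empty, in which case $\varepsilon=0$.

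We now go through the factors of $Z$ given by \eqref{eq:Z}. For $c=0$, the diagrams with $\varepsilon=0$ are those with $x_M=\kappa-p^{-i}$, $i>b$. They give the factors of $Z'$, so $\wt(Z')\geq0$. Every other diagram of charge $0$ satisfies $\wt(E_\gamma(u^{x_M})-1)\geq\kappa/p$. For $c=-k<0$, the term of degree $l\geq1$ of $\exp(\gamma(-p)^k\sum_{c(M)=-k}u^{x_M})$ has $\wt$ at least
\[
lk(1-\kappa)-v_p(l!)\geq\frac l2-\frac{l-1}2\geq\frac\kappa p.
\]
Multiplying out gives both assertions.
\end{proof}

\begin{proposition}\label{prop:support}
Let $k\geq1$.
\begin{enumerate}
\item If $x_0<k\kappa$, then $\Supp(z_n(\gamma))\cap[0,x_0]$ has order type less than $\omega^k$.
\item Suppose that $(k+1)\delta<\kappa/p$. If $x=k\kappa-p^{-i_1}-\dots-p^{-i_k}$ with $b<i_1<\dots<i_k$, then $C_x(z_n(\gamma))=\gamma^k\bmod p$. In particular, it is non-zero.
\end{enumerate}
\end{proposition}
\begin{proof}
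(1) Choose $b$ so large that $k(\kappa-\delta)>x_0$. Let $x\leq x_0$ be in the support. Then $v_p(A_x(z_n(\gamma)))\leq0$, so by \eqref{eq:A} there is $x'\in x+\bbZ$ such that the coefficient $Z_{x'}$ of $Z$ satisfies $v_p(Z_{x'})+x'\leq x$. Since $\wt(Z)\geq0$ and $h(x')=h(x)$, we get $(\kappa-\delta)h(x)\leq x$. So $h(x)\leq k-1$.

The set in question thus lies in finitely many translates of the $(k-1)$-fold sumset of $\{0\}\cup\{-p^{-i}:i>b\}$. The latter set has order type $\omega+1$. By \cite{Car}, the order type of the union (resp.\ sumset) of two well-ordered subsets of $\bbQ$ is at most the natural sum (resp.\ natural product) of their order types. The resulting bound is less than $\omega^k$.

(2) Let $x'\in x+\bbZ$, so that $h(x')=k$. By Lemma \ref{lem:wt},
\[
v_p\bigl((Z-Z')_{x'}\bigr)+x'\geq k(\kappa-\delta)+\frac\kappa p>k\kappa>x.
\]
So $Z-Z'$ contributes a multiple of $p$ to $A_x(z_n(\gamma))$. So do the terms of $Z'$ with exponent $x'>x$.

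Multiply out $Z'$, and consider a monomial with exponent $x'\leq x$ which is a product of $l$ factors $u^{\kappa-p^{-i}}$. Then $l\geq h(x')=k$. On the other hand, $l(\kappa-\delta)\leq x<k\kappa<(k+1)(\kappa-\delta)$, so $l=k$. By the uniqueness of the shortest sum, its indices are $i_1,\dots,i_k$. So $x'=x$, and the monomial has coefficient $\gamma^k$. We conclude that $A_x(z_n(\gamma))\in\gamma^k+pW$.
\end{proof}

\subsection{Norm-compatible uniformizers of $K_{n,m}$}\label{sec:unif}
We now insert the expansion of $\zeta_{p^n}$ into Proposition \ref{prop:canonical}.

\begin{theorem}\label{thm:unif}
Let $p\geq3$, $n\geq1$ and $m\geq0$.
\begin{enumerate}
\item The numbers $G_0$ and $G_\nu$ of \eqref{eq:G} are non-zero, the product in \eqref{eq:pi} converges, and $\pi_{n,m}$ is a uniformizer of $K_{n,m}$.
\item For $n'\geq n$ and $m'\geq m$, one has $N_{K_{n',m'}/K_{n,m}}(\pi_{n',m'})=\pi_{n,m}$. Moreover, $N_{K_{n,m}/\bbQ_p}(\pi_{n,m})=p$.
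\end{enumerate}
\end{theorem}
\begin{proof}
Write $\zeta=\zeta_{p^n}$, $\varpi=p^{1/p^m}$ and $K=\Qb(\zeta,\varpi)$. The extension $\Qb(\zeta)/\Qb$ is abelian, while $\Qb(p^{1/p})/\Qb$ is not Galois. So $p$ is not a $p$-th power in $\Qb(\zeta)$, and as $p$ is odd, $X^{p^m}-p$ is irreducible over that field. Hence $K/\Qb$ has degree $e=p^{n-1+m}(p-1)$. Since $[K_{n,m}:\bbQ_p]\leq e$, it follows that $K=K_{n,m}\otimes_{\bbQ_p}\Qb$ and that $K_{n,m}/\bbQ_p$ is totally ramified of degree $e$.

\medskip\noindent\emph{Step 1: computation of $\Pi_K$.} For a $\Qb$-embedding $\tau$ of $K$, the quotients $\tau\zeta/\zeta$ and $\tau\varpi/\varpi$ are roots of unity of orders dividing $p^n$ and $p^m$. So the tensor
\[
p^{-n-m}\sum_{a=0}^{p^n-1}\sum_{j=0}^{p^m-1}\zeta^{-a}\varpi^{-j}\otimes\zeta^a\varpi^j
\]
satisfies the hypothesis of Proposition \ref{prop:canonical}(3). Let $\eta$ be the corresponding series; it is supported in $[0,1)$. For $0\leq x<1$, formula \eqref{eq:digits} gives
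\[
p^{n+m}\eta_x=\sum_a\zeta^{-a}\sum_{j=0}^{p^m-1}\varpi^{-j}A_{x-j/p^m}(\zeta^a)
=\sum_a\zeta^{-a}\sum_{l\in\bbZ}B_{p^{n-1}(x+l/p^m)}(a\gamma_n)\,\varpi^l.
\]
If $x=(j+r)/p^m$ with $j\in\{0,\dots,p^m-1\}$ and $0\leq r<1$, this equals $\varpi^{-j}G_r$, because $B_y=0$ for $y<0$. In other words,
\[
p^{n+m}\,\eta(u^{p^m})=T\cdot G,\qquad T=\sum_{j=0}^{p^m-1}(u/\varpi)^j,\qquad G=\sum_{0\leq r<1}G_ru^r.
\]
Here $G$ lies in $H_K^+[1/p]$, being a truncation of the left side. As $T\in(u/\varpi)^{p^m-1}U_-$, we have $\nu(T)=p^m-1$ and $J(T)=p/\varpi$. Proposition \ref{prop:canonical}(3) now gives $G_0\neq0$ and
\[
\nu(G)=p^m\Bigl(1-\frac1e\Bigr)-(p^m-1)=1-\frac1{p^{n-1}(p-1)}=\nu,\qquad\Pi_K=-\frac{\varpi\,\calM(G)}{G_0}.
\]
In particular, $G_\nu\neq0$. Comparing Definition \ref{def:mahler} with \eqref{eq:pi}, we see that the product converges and that
\begin{equation}\label{eq:compare}
\pi_{n,m}=-\gamma_{n+m}\Pi_K.
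\end{equation}
So $v_p(\pi_{n,m})=1/e$.

\medskip\noindent\emph{Step 2: $\pi_{n,m}$ lies in $K_{n,m}$.} Let $\Delta=\frac1{p-1}\bbZ[1/p]$, and define a homomorphism $\iota\colon\Delta\to\bbZ/2\bbZ$ by $\iota(x)=(p-1)x\bmod2$. It vanishes on $\bbZ[1/p]$ and satisfies $\iota(px)=\iota(x)$. If $D_k(x)$ is non-empty, then $x\in\frac k{p-1}+\bbZ[1/p]$, so $x\in\Delta$ and $\iota(x)=k\bmod2$. Since $\gamma_0^2\in\bbZ_p^\times$, formula \eqref{eq:B} shows that $B_x(a\gamma_n)\in\gamma_0^{\iota(x)}\bbQ_p$ for $x\in\Delta$, and that it vanishes for $x\notin\Delta$. Consequently
\[
G_r\in\gamma_0^{\iota(r)}K_{n,m}\quad\text{for }r\in\Delta,\qquad G_r=0\quad\text{for }r\notin\Delta.
\]
As $\iota(\nu)=1$, we get $\gamma_{n+m}G_\nu/G_0\in K_{n,m}$. A factor of the product in \eqref{eq:pi} equals $1$ unless all its letters lie in $\Delta$. In that case $\sum_i\iota(r_i)=l\,\iota(\nu)$, so the factor again lies in $K_{n,m}$. Since $K_{n,m}$ is complete, this proves (1).

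\medskip\noindent\emph{Step 3: the norms.} They may be computed after tensoring with $\Qb$. The extension $K_{n',m'}/K_{n,m}$ has degree $p^{n'+m'-n-m}$, and $(-\gamma_{j+1})^p=-\gamma_j$ for all $j$. So the norm of $-\gamma_{n'+m'}$ is $-\gamma_{n+m}$, and the first formula of (2) follows from \eqref{eq:compare} and Proposition \ref{prop:canonical}(2). Finally, $\Pi_{\Qb}=J(u-p)=-p$ and $(-\gamma_{n+m})^e=-1$, so the norm of $\pi_{n,m}$ to $\bbQ_p$ is $p$.
\end{proof}

\end{document}
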